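\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\mathrm{Scal}_g}
\newcommand{\crit}{2^\star(s)}
\newcommand{\eps}{\epsilon}

\title[Hardy-Sobolev equations: a short existence proof]{A Short Existence Proof for Hardy-Sobolev Equations on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Jaber provides a positive minimizing solution of the critical Hardy-Sobolev equation on a compact manifold, under a scalar curvature condition in dimension $n\geq 4$ and a positive mass condition in dimension $3$. We give a short proof of the full statement, in which no integral of the Euclidean extremal is evaluated. When $n\geq 4$, a radial substitution reduces the problem to a flat ball, and the curvature condition expresses that three linear inequalities are compatible. When $n=3$, we factor out the Green's function and conclude by Chebyshev's integral inequality.
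\end{abstract}

\maketitle

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\geq 3$. We fix a point $x_0\in M$, a number $s\in(0,2)$ and a function $a\in C^0(M)$, and we look for positive weak solutions of
\begin{equation}\label{eq:main}
\Delta_g u+a(x)u=\frac{u^{\crit-1}}{d_g(x,x_0)^s}\quad\hbox{in }M,\qquad \crit:=\frac{2(n-s)}{n-2}.
\end{equation}
Here $\Delta_g=-\mathrm{div}_g\nabla$, and $d_g$ is the geodesic distance. To shorten the formulas, we write
$$p:=\crit,\qquad \sigma:=2-s,\qquad r:=d_g(\cdot,x_0),\qquad d\mu:=r^{-s}dv_g .$$
The measure $\mu$ is finite, and $2<p<\frac{2n}{n-2}$. The norms of $L^p(M,\mu)$ and $L^q(M,dv_g)$ are denoted by $\|\cdot\|_\mu$ and $\|\cdot\|_q$. On the Sobolev space $H_1^2(M)$ we set
$$Q(u):=\int_M(|\nabla u|_g^2+au^2)\,dv_g,\qquad J(u):=\frac{Q(u)}{\|u\|_\mu^2},\qquad \lambda:=\inf_{u\neq 0}J(u).$$
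The operator $\Delta_g+a$ is called coercive if $Q$ dominates a positive multiple of the squared $H_1^2$-norm.

\medskip\noindent Let $\Scal$ be the scalar curvature and $\omega_k$ the volume of the unit $k$-sphere. A coercive operator $\Delta_g+a$ has a Green's function $G\in C^1(M\setminus\{x_0\})$ with pole $x_0$, which solves $\Delta_gG+aG=0$ weakly away from $x_0$. When $n=3$, the mass $m(x_0)$ is defined by the expansion
\begin{equation}\label{eq:mass}
G=\frac{1}{\omega_2r}+m(x_0)+o(1)\quad\hbox{as }r\to0 .
\end{equation}
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Jaber \cite{Jaber}]\label{th:main}
Suppose that $\Delta_g+a$ is coercive and that
$$\left\{\begin{array}{ll}
a(x_0)<c_{n,s}\Scal(x_0)&\hbox{if }n\geq4,\\
m(x_0)>0&\hbox{if }n=3,
\end{array}\right.
\qquad\hbox{where }c_{n,s}:=\frac{(n-2)(6-s)}{12(2n-2-s)}.$$
Then $J$ has a minimizer $u\in H_1^2(M)$ which solves \eqref{eq:main}, is positive at every point of $M$, and belongs to $C^{0,\theta}(M)$ whenever $0<\theta<\min\{1,2-s\}$.
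\end{theorem}

\noindent The model for this theorem is the case $s=0$, due to Aubin \cite{Aubin} and Schoen \cite{Schoen}. Euclidean domains were treated by Brezis-Nirenberg \cite{BN} for $s=0$ and by Ghoussoub-Yuan \cite{GY} for $s>0$. Independently of Jaber, Thiam \cite{Thiam} obtained minimizers when $n\geq4$ and $a$ is a constant with $0<6a<\Scal(x_0)$. For the role of $c_{n,s}$ and of the mass in blow-up analysis, see Cheikh Ali \cite{CA}, Cheikh Ali-Robert \cite{CAR} and Cheikh Ali-Mazumdar \cite{CAM}.

\medskip\noindent We keep Aubin's scheme: $\lambda$ is attained as soon as it is smaller than the Euclidean constant $S$ defined below. The main work is to prove that $\lambda<S$, and this is where our argument departs from \cite{Jaber}.

\medskip\noindent For $n\geq4$, the proof in \cite{Jaber} expands three integrals, distinguishes $n=4$ from $n\geq5$, and finds $c_{n,s}$ through recursions between Beta integrals. We use instead a substitution of Liouville type: we multiply by $1+cr^2$ and replace $r$ by $r+br^3$. For suitable $b$ and $c$, the integrands of $J$ compare \emph{pointwise} with those of a flat problem with a negative potential. The constant $c_{n,s}$ comes from the choice of $b$ and $c$, before any test-function is introduced. The substitution plays the part that a conformal change of metric plays when $s=0$.

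\medskip\noindent For $n=3$, the proof in \cite{Jaber} follows Druet \cite{Druet}. It adds the regular part of $G$ to a truncated extremal, and then tracks the cancellations among the cross terms. We multiply $G$ by a radial profile, as Lee and Parker \cite{LP} do for the Yamabe problem. Jacobi's ground state identity replaces the conformal invariance that they use. The potential then disappears, no derivative of $G$ has to be estimated, and the numerator and the denominator of $J$ become moments of one and the same function on the half-line.

\medskip\noindent The passage from $\lambda<S$ to a solution uses known ideas, and we prove it in full. The one-cut-off inequality and the compactness argument are those of Thiam \cite{Thiam}, the latter going back to Lieb (see \cite{BN}). Integrability comes from the truncation method of Trudinger \cite{Trudinger} and Brezis-Kato \cite{BK}, used for Hardy-Sobolev equations in \cite{GR}. Positivity follows at once from the weak Harnack inequality, so the differentiability argument and the Hopf lemma at $x_0$ of \cite{Jaber} are not needed.

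\medskip\noindent Besides the Sobolev and Rellich-Kondrachov theorems, we rely on four classical facts.
\begin{itemize}
\item[(A)] (Lieb \cite[Theorem 4.3]{Lieb}.) Let $S$ be the largest constant such that
$$S\left(\int_{\R^n}\frac{|w|^p}{|X|^s}\,dX\right)^{2/p}\leq\int_{\R^n}|\nabla w|^2\,dX\quad\hbox{for all }w\in C_c^\infty(\R^n).$$
Then $S>0$, and equality holds for $\Phi(X):=U(|X|)$, where
$$U(t):=(1+t^\sigma)^{-\frac{n-2}{\sigma}}.$$
\item[(B)] (Brezis-Lieb \cite{BL}.) If $(u_k)$ is bounded in $L^p(M,\mu)$ and $u_k\to u$ a.e., then $\|u_k\|_\mu^p=\|u\|_\mu^p+\|u_k-u\|_\mu^p+o(1)$.
\item[(C)] (Linear theory, \cite[Chapter 9 and Theorem 8.18]{GT}.) Let $u\in H_1^2(M)$. If $\Delta_gu\in L^q(M)$ with $\frac n2<q<n$, then $u\in H_2^q(M)\subset C^{0,2-n/q}(M)$. If $u\geq0$ and $\Delta_gu+Ku\geq0$ weakly for a constant $K$, then $\int_Bu\,dv_g\leq C_B\inf_Bu$ on every small ball $B$.
\item[(D)] (Cartan's expansion, see \cite{LP}.) As $t\to0$, the geodesic sphere $\{r=t\}$ has area
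$$A(t)=\omega_{n-1}t^{n-1}\big(1-\kappa t^2+o(t^2)\big),\qquad\kappa:=\frac{\Scal(x_0)}{6n}.$$
\end{itemize}

\medskip\noindent Section 1 transfers (A) to $M$, and Section 2 produces the solution when $\lambda<S$. This strict inequality is proved in Section 3 for $n\geq4$ and in Section 4 for $n=3$. From now on, $\Delta_g+a$ is assumed to be coercive.

\section{The Hardy-Sobolev inequality with a compact remainder}

\begin{proposition}\label{prop:HS}
For each $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}\label{eq:HS}
\sqrt S\,\|u\|_\mu\leq(1+\eps)\|\nabla u\|_2+C_\eps\|u\|_p\quad\hbox{for all }u\in H_1^2(M).
\end{equation}
In particular, $H_1^2(M)$ embeds continuously in $L^p(M,\mu)$, and $\lambda>0$.
\end{proposition}

\begin{proof}
In normal coordinates at $x_0$ we have $r=|X|$, and $g$ is Euclidean at the origin. By (A) and density, there is thus a ball $B$ centered at $x_0$ such that $\sqrt S\|v\|_\mu\leq(1+\eps)\|\nabla v\|_2$ for all $v\in H_1^2(M)$ supported in $B$. Take $\eta\in C_c^\infty(B)$ with $0\leq\eta\leq1$ and $\eta=1$ near $x_0$. Then
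$$\sqrt S\,\|\eta u\|_\mu\leq(1+\eps)\|\nabla u\|_2+C\|u\|_2,\qquad\|(1-\eta)u\|_\mu\leq C\|u\|_p,$$
the second bound because $r^{-s}$ is bounded on the support of $1-\eta$. Since $\|u\|_2\leq C\|u\|_p$, the triangle inequality gives \eqref{eq:HS}. The last two assertions follow from the Sobolev embedding and from coercivity.
\end{proof}

\section{An existence theorem below the Euclidean constant}

\begin{theorem}\label{th:exist}
If $\lambda<S$, then the conclusion of Theorem \ref{th:main} holds.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1: The infimum is attained.}
Choose $u_k\geq0$ with $\|u_k\|_\mu=1$ and $Q(u_k)\to\lambda$. By coercivity and the Rellich-Kondrachov theorem, a subsequence converges to some $u\geq0$ weakly in $H_1^2(M)$, strongly in $L^p(M,dv_g)$, and a.e. Put $\xi:=\|u\|_\mu^p\in[0,1]$. These convergences and (B) give
$$\|\nabla(u_k-u)\|_2^2\to\lambda-Q(u),\qquad\|u_k-u\|_\mu^p\to1-\xi .$$
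We apply \eqref{eq:HS} to $u_k-u$, and let $k\to\infty$ and then $\eps\to0$. Since $2/p<1$, we obtain
$$\lambda\geq Q(u)+S(1-\xi)^{2/p}\geq\lambda\xi^{2/p}+S(1-\xi)^{2/p}\geq\lambda\xi+S(1-\xi).$$
As $\lambda<S$, this forces $\xi=1$ and $Q(u)=\lambda$. So $u$ is a minimizer, and it satisfies weakly
\begin{equation}\label{eq:EL}
\Delta_gu+au=\lambda u^{p-1}r^{-s}.
\end{equation}

\medskip\noindent{\bf Step 2: $u\in L^q(M)$ for all $q<\infty$.}
Fix $\nu>0$. For $k\geq1$, the functions $w:=u\min\{u,k\}^\nu$ and $\varphi:=u\min\{u,k\}^{2\nu}$ lie in $H_1^2(M)$. They satisfy $u\varphi=w^2$ and $|\nabla w|_g^2\leq(1+\nu)(\nabla u,\nabla\varphi)_g$ a.e. We use Proposition \ref{prop:HS}, test \eqref{eq:EL} with $\varphi$, and note that $dv_g\leq C\,d\mu$. This yields
$$\|w\|_\mu^2\leq C\int_M(|\nabla w|_g^2+w^2)\,dv_g\leq C_\nu\int_M(1+u)^{p-2}w^2\,d\mu,$$
with $C_\nu$ independent of $k$. On $\{u\leq T\}$ we have $w\leq T^{1+\nu}$, and on $\{u>T\}$ we use H\"older's inequality:
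$$\|w\|_\mu^2\leq C_{\nu,T}+C_\nu\left(\int_{\{u>T\}}(1+u)^p\,d\mu\right)^{1-2/p}\|w\|_\mu^2 .$$
Fix $T$ so large that the coefficient of $\|w\|_\mu^2$ on the right is at most $\frac12$. Then $\|w\|_\mu^2\leq2C_{\nu,T}$ for all $k$, and monotone convergence gives $u^{1+\nu}\in L^p(M,\mu)\subset L^p(M,dv_g)$. Since $\nu$ is arbitrary, Step 2 follows.

\medskip\noindent{\bf Step 3: Regularity and positivity.}
By Step 2, \eqref{eq:EL} and H\"older's inequality, $\Delta_gu\in L^q(M)$ for all $q<n/s$. We apply (C) with $q$ close to $\min\{n,n/s\}$, a number larger than $n/2$. This gives $u\in C^{0,\theta}(M)$ for all $0<\theta<\min\{1,2-s\}$.

Next, $\Delta_gu+\|a\|_\infty u\geq0$ weakly on the whole of $M$. By (C), the closed set $\{u=0\}$ is therefore open. It is not $M$, so it is empty. Finally, $\lambda^{1/(p-2)}u$ solves \eqref{eq:main} and still minimizes $J$.
\end{proof}

\section{Test-functions for $n\geq4$: reduction to a flat ball}

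In this section and the next, the test-functions are products. Their energy is given by the classical ground state identity.

\begin{lemma}\label{lem:GS}
Let $\Omega\subset M$ be open, and let $h\in C^1(\Omega)$ solve $\Delta_gh+ah=f$ weakly, with $f\in C^0(\Omega)$. If $\varphi\in H_1^2(M)$ is bounded and has compact support in $\Omega$, then
$$Q(h\varphi)=\int_\Omega\big(h^2|\nabla\varphi|_g^2+fh\varphi^2\big)\,dv_g .$$
\end{lemma}

\begin{proof}
We have $|\nabla(h\varphi)|_g^2=h^2|\nabla\varphi|_g^2+(\nabla h,\nabla(h\varphi^2))_g$. Integrate, and test the equation for $h$ with $h\varphi^2$.
\end{proof}

\noindent For the rest of this section, we assume that $n\geq4$ and $a(x_0)<c_{n,s}\Scal(x_0)$.

\subsection{The substitution}
For real numbers $b$ and $c$, put
$$h(t):=1+ct^2,\qquad\rho(t):=t+bt^3 .$$
By (D), as $t\to0$,
\begin{align}
\frac{h^2\,(\rho')^2A}{\omega_{n-1}\,\rho^{n-1}\rho'}&=1+\big[2c-\kappa-(n-4)b\big]t^2+o(t^2),\label{eq:w1}\\
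\frac{h^p\,t^{-s}A}{\omega_{n-1}\,\rho^{n-1-s}\rho'}&=1+\big[pc-\kappa-(n+2-s)b\big]t^2+o(t^2).\label{eq:w2}
\end{align}
Moreover, $f:=(\Delta_g+a)(h(r))$ is continuous near $x_0$, and $f(x_0)=a(x_0)-2nc$. We claim that $b$ and $c$ can be chosen so that
\begin{equation}\label{eq:three}
a(x_0)<2nc,\qquad 2c-\kappa<(n-4)b,\qquad pc-\kappa>(n+2-s)b .
\end{equation}
To see this, pick $c$ with $a(x_0)<2nc<c_{n,s}\Scal(x_0)$, and let $b_0:=\frac{pc-\kappa}{n+2-s}$. Then
\begin{align*}
(n+2-s)\big[2c-\kappa-(n-4)b_0\big]&=\frac{4(2n-2-s)}{n-2}\,c-(6-s)\kappa\\
&=\frac{2(2n-2-s)}{n(n-2)}\big(2nc-c_{n,s}\Scal(x_0)\big)<0 .
\end{align*}
Hence \eqref{eq:three} holds for any $b$ slightly smaller than $b_0$.

\medskip\noindent By \eqref{eq:three}, we can fix $\gamma>0$ and a small $\delta>0$, less than the injectivity radius, with the following properties:
\begin{itemize}
\item on $(0,\delta]$, we have $h>0$, $\rho'>0$ and $2A\geq\omega_{n-1}\rho^{n-1}\rho'$;
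\item on $(0,\delta]$, the quotient \eqref{eq:w1} is at most $1$ and the quotient \eqref{eq:w2} is at least $1$;
\item on $\{r\leq\delta\}$, we have $f\,h(r)\leq-2\gamma$.
\end{itemize}
Put $\ell:=\rho(\delta)$. Let $w(X)=W(|X|)$ be a bounded radial function in $H_1^2(\R^n)$ which vanishes for $|X|\geq\ell$, and define
$$v:=h(r)\,W(\rho(r))\ \hbox{ on }\{r\leq\delta\},\qquad v:=0\ \hbox{ elsewhere}.$$
In normal coordinates, $W(\rho(r))$ is the composition of $w$ with the diffeomorphism $X\mapsto(1+b|X|^2)X$ from $\{|X|\leq\delta\}$ onto $\{|X|\leq\ell\}$. So Lemma \ref{lem:GS} applies, and
\begin{align*}
Q(v)&\leq\int_0^\delta\big(h^2(\rho')^2W'(\rho)^2-2\gamma W(\rho)^2\big)A\,dt\\
&\leq\omega_{n-1}\int_0^\delta\big(W'(\rho)^2-\gamma W(\rho)^2\big)\rho^{n-1}\rho'\,dt,\\
\|v\|_\mu^p&=\int_0^\delta h^p|W(\rho)|^p\,t^{-s}A\,dt\geq\omega_{n-1}\int_0^\delta|W(\rho)|^p\rho^{n-1-s}\rho'\,dt .
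\end{align*}
We take $\rho$ as the variable of integration. Since $\lambda>0$ and $\lambda\|v\|_\mu^2\leq Q(v)$, every such $w$ satisfies
\begin{equation}\label{eq:flat}
\lambda\left(\int_{\R^n}\frac{|w|^p}{|X|^s}\,dX\right)^{2/p}\leq\int_{\R^n}\big(|\nabla w|^2-\gamma w^2\big)\,dX .
\end{equation}

\subsection{The flat estimate}
We are now in the situation of \cite{BN,GY}, and a crude estimate is enough. For $R>0$, let $w_R:=(\Phi-U(R))_+$, a function which vanishes for $|X|\geq R$. We apply \eqref{eq:flat} to $w(X)=w_R(RX/\ell)$ and rescale:
\begin{equation}\label{eq:scaled}
\lambda\left(\int_{\R^n}\frac{w_R^p}{|X|^s}\,dX\right)^{2/p}\leq\int_{\R^n}|\nabla\Phi|^2\,dX-\frac{\gamma\ell^2}{R^2}\int_{\R^n}w_R^2\,dX .
\end{equation}
By convexity, $w_R^p\geq\Phi^p-pU(R)\Phi^{p-1}$. Here $U(R)\leq R^{2-n}$, and $\Phi^{p-1}|X|^{-s}$ is integrable because it is $O(|X|^{-n-\sigma})$ at infinity. With the equality case of (A), this gives for large $R$
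$$S\left(\int_{\R^n}\frac{w_R^p}{|X|^s}\,dX\right)^{2/p}\geq\int_{\R^n}|\nabla\Phi|^2\,dX-CR^{2-n}.$$
If $\lambda\geq S$, then \eqref{eq:scaled} shows that $R^{n-4}\int_{\R^n}w_R^2\,dX$ stays bounded as $R\to\infty$. This is impossible, since $\int_{\R^n}w_R^2\,dX$ increases to $\int_{\R^n}\Phi^2\,dX$, which is positive, and is infinite when $n=4$. We have proved:

\begin{theorem}\label{th:high}
If $n\geq4$ and $a(x_0)<c_{n,s}\Scal(x_0)$, then $\lambda<S$.
\end{theorem}

\section{Test-functions for $n=3$: factoring out the Green's function}

Let $n=3$, so that $p=2+2\sigma$ and $U(t)=(1+t^\sigma)^{-1/\sigma}$. The profile $\psi(t):=tU(t)$ satisfies $\psi'=U^{1+\sigma}$, and therefore
\begin{equation}\label{eq:psi}
(\psi')^2=U^p .
\end{equation}
The moments
$$I_k:=\int_0^\infty t^kU(t)^p\,dt$$
are finite for $0\leq k<1+2\sigma$. Since $(\psi')^2=t^2(U')^2+(tU^2)'$, and $tU^2$ vanishes at $0$ and at infinity, we have $\int_{\R^3}|\nabla\Phi|^2\,dX=\omega_2I_0$. The equality case of (A) thus reads
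\begin{equation}\label{eq:S}
S=\frac{\omega_2I_0}{(\omega_2I_\sigma)^{2/p}}.
\end{equation}

\subsection{Reduction to integrals on the half-line}
Put $H:=\omega_2G$ and $\beta:=\omega_2m(x_0)$, and fix $\delta>0$ less than the injectivity radius. For $\eps>0$, consider the Lipschitz function
$$\varphi_\eps:=\sqrt\eps\;\psi\left(\frac{\min\{r,\delta\}}{\eps}\right).$$
For $\tau>0$, the function $(\varphi_\eps-\tau)_+$ vanishes near $x_0$. Lemma \ref{lem:GS}, with $\Omega=M\setminus\{x_0\}$, $h=H$ and $f=0$, gives
$$\lambda\|H(\varphi_\eps-\tau)_+\|_\mu^2\leq Q\big(H(\varphi_\eps-\tau)_+\big)\leq\int_MH^2|\nabla\varphi_\eps|_g^2\,dv_g .$$
Letting $\tau\to0$, we get by monotone convergence
\begin{equation}\label{eq:quot}
\lambda\|H\varphi_\eps\|_\mu^2\leq\int_MH^2|\nabla\varphi_\eps|_g^2\,dv_g .
\end{equation}
By \eqref{eq:mass}, $rH=1+\beta r+o(r)$. In view of (D), the integrals of $H^2$ and of $|H|^pr^{-s}$ over the sphere $\{r=t\}$ can be written respectively as
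$$\omega_2\big(1+te_1(t)\big)\qquad\hbox{and}\qquad\omega_2\,t^{\sigma-p}\big(1+te_2(t)\big),$$
where $e_1$ and $e_2$ are bounded on $(0,\delta]$, with $e_1(t)\to2\beta$ and $e_2(t)\to p\beta$ as $t\to0$. We integrate over $\{r<\delta\}$, use \eqref{eq:psi}, and rescale the radius by $\eps$:
\begin{align}
\int_MH^2|\nabla\varphi_\eps|_g^2\,dv_g&=\omega_2\int_0^{\delta/\eps}\big(1+\eps te_1(\eps t)\big)U^p\,dt\label{eq:num}\\
&=\omega_2\big(I_0+2\beta\eps I_1+o(\eps)\big),\notag\\
\|H\varphi_\eps\|_\mu^p&\geq\omega_2\int_0^{\delta/\eps}\big(1+\eps te_2(\eps t)\big)t^\sigma U^p\,dt\label{eq:den}\\
&=\omega_2\big(I_\sigma+p\beta\eps I_{1+\sigma}+o(\eps)\big).\notag
\end{align}
Both expansions follow from dominated convergence, together with the tail bound
$$\int_{\delta/\eps}^\infty t^kU^p\,dt\leq\frac\eps\delta\int_{\delta/\eps}^\infty t^{k+1}U^p\,dt=o(\eps),\qquad k\in\{0,\sigma\}.$$

\subsection{The sign of the first-order term and proof of Theorem \ref{th:main}}
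Inserting \eqref{eq:num} and \eqref{eq:den} into \eqref{eq:quot}, and using \eqref{eq:S}, we find
$$\lambda\leq S\left(1-2\beta\eps\left(\frac{I_{1+\sigma}}{I_\sigma}-\frac{I_1}{I_0}\right)+o(\eps)\right)\quad\hbox{as }\eps\to0 .$$
The inner difference is positive. This is Chebyshev's inequality for the increasing functions $t$ and $t^\sigma$:
$$I_0I_{1+\sigma}-I_1I_\sigma=\frac12\int_0^\infty\!\!\int_0^\infty(t-y)(t^\sigma-y^\sigma)\,U(t)^pU(y)^p\,dt\,dy>0 .$$
Taking $\eps$ small, we obtain:

\begin{theorem}\label{th:three}
If $n=3$ and $m(x_0)>0$, then $\lambda<S$.
\end{theorem}

\medskip\noindent{\bf Proof of Theorem \ref{th:main}.}
The hypotheses give $\lambda<S$, by Theorem \ref{th:high} when $n\geq4$ and by Theorem \ref{th:three} when $n=3$. Theorem \ref{th:exist} then provides the required solution.\qed

\end{document}
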